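\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\fomp}{\textsf{Fully Online Matching}\xspace}
\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title{How Much Do Odd Cycles Cost when All Vertices Arrive Online?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ranking algorithm in the fully online matching model of Huang et al.\ (STOC 2018), who proved that it is $0.5211$-competitive on general graphs. The best ratio known for any algorithm on general graphs was $0.539$, due to Derakhshan and Yu (2026). On bipartite graphs, the ratio of Ranking is exactly $\Omega=0.56714\ldots$, where $\Omega e^{\Omega}=1$.

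We prove that Ranking is $0.55$-competitive on general graphs. The analysis averages over the ranks of three vertices at once, uses a non-monotone gain sharing function, and can be checked without solving a linear program. We also prove that the bipartite guarantee does not extend to general graphs: there, Ranking is at most $0.5669$-competitive.
\end{abstract}

\section{Introduction}

In \textsf{Online Bipartite Matching}, one side of a graph is given and the other is revealed a vertex at a time. Karp et al.~\cite{KVV} showed that \ranking, which settles every choice by a single random order of the given side, attains the optimal competitive ratio $1-\frac1e$. Many markets, however, have no side that is given in advance, and some have no sides at all. For example, passengers who wish to share a ride all appear over time, and any two of them may be compatible.

\paragraph{The Fully Online Model.}
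Huang et al.~\cite{HKTWZZ} proposed \fomp for such markets. The vertices of an unknown graph arrive one by one, each with its edges to earlier vertices. Every vertex has a deadline, by which all of its neighbors have arrived. A vertex that is unmatched at its deadline must be matched at that moment or never. In this model, \ranking gives each vertex a random rank, and a vertex that is unmatched at its deadline takes its unmatched neighbor of smallest rank.

On bipartite graphs the competitive ratio of \ranking is exactly $\Omega=0.56714\ldots$, the solution of $\Omega e^\Omega=1$. The hard instance is from~\cite{HKTWZZ} and the matching analysis is from~\cite{HPTTWZ}. On general graphs, the main theorem of~\cite{HKTWZZ} gives $0.5211$. Derakhshan and Yu~\cite{DY} raised this to $0.539$, which is, as far as we know, the best previous guarantee of any algorithm for the problem. The best upper bound for \ranking has remained the bipartite one. Is \ranking $\Omega$-competitive on all graphs?

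\subsection{Our Results and Techniques}

We improve the lower bound, and we answer the question in the negative.

\begin{theorem}\label{th:general}
\ranking is $0.55$-competitive for \fomp.
\end{theorem}

\paragraph{Our Techniques.}
We use the randomized primal dual method of Devanur et al.~\cite{DJK}. Consider an edge $(u,v)$ of an optimal matching, where $u$ has the earlier deadline. We delete both endpoints, run \ranking up to the deadline of $u$, and look at the neighbors of $u$ that are still available. Putting $v$ back can remove at most one of them, so the main danger is that there is only one.

Several ingredients come from earlier work. Averaging over the ranks of both $u$ and $v$, and paying a compensation to an unmatched third vertex, are due to~\cite{HKTWZZ}. Derakhshan and Yu~\cite{DY} also let such a victim collect from vertices that are not its neighbors. The importance of the event that $u$ and $v$ match each other was shown in~\cite{HPTTWZ}. Derakhshan et al.~\cite{DRSY} introduced the second choice, or \emph{backup}, of $u$. In the random order setting they reduced the analysis to the case where the first choice has a uniform rank in an interval ending at the rank of the backup, and our Lemma~\ref{lem:window} is a version of that reduction. Backups and victims were first combined in~\cite{DY}.

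Our improvement comes from the following points.
\begin{itemize}
\item We average over the ranks of $u$, of $v$, and of the first choice of $u$ simultaneously. The third rank has no influence on which of $u$ and $v$ is picked first.
\item Compensation is local. When a vertex is picked, a payment is set aside for the first of its neighbors that is left unmatched. Nothing is charged for picking a vertex once the deadline of its optimal partner has come. In particular, optimal edges never pay.
\item The share of a picked vertex is not monotone in its rank. It drops at rank $0.54$, and compensations are funded only by larger ranks.
\end{itemize}

\paragraph{Hardness Result.}
We insert triangles into the layered bipartite instance of~\cite{HKTWZZ}. In each triangle, a vertex $x$ is adjacent to both endpoints of an optimal edge $(u,v)$. When $x$ picks $u$, the vertex $v$ loses both of its neighbors at once.

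\begin{theorem}\label{th:hard}
\ranking is at most $0.5669$-competitive for \fomp. In particular, its competitive ratio is strictly smaller on general graphs than on bipartite graphs.
\end{theorem}

The two theorems place the ratio of \ranking in $[0.55,\,0.5669]$. We do not determine its exact value.

\subsection{Other Related Works}

On bipartite graphs, \ranking is not optimal in the fully online model: Huang et al.~\cite{HTWZ} gave a $0.569$-competitive algorithm. For fractional matching, Water-filling has ratio $2-\sqrt2$~\cite{HPTTWZ}, and better algorithms appear in~\cite{HTWZ,TZ}.

In oblivious matching, the algorithm may also choose the order in which vertices act. Using one random order for both actions and preferences gives ratio $0.560$ on general graphs~\cite{DY}, improving on~\cite{CCWZ,DRSY}. That algorithm is called Ranking in those papers, and the one studied here is called FRanking in~\cite{TWZ,DY}. Guarantees for a random order of actions do not apply to adversarial deadlines.

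\section{Preliminaries}\label{sec:prelim}

The adversary fixes the graph, the arrivals and the order of the deadlines without seeing the random bits of the algorithm. An algorithm is $F$-competitive if, on every instance, the expected size of its matching is at least $F$ times the size of a maximum matching. We write $s_+=\max\{s,0\}$.

\subsection{Ranking and Its Basic Properties}

Every vertex $z$ receives an independent uniform rank $y_z\in[0,1)$. We ignore ties and other events of probability zero. A vertex is \emph{free} if it is unmatched and its deadline has not passed. At the deadline of a free vertex $w$, \ranking does the following.
\begin{itemize}
\item If $w$ has a free neighbor, then $w$ \emph{picks} the one of smallest rank and the two are matched. We call $w$ \emph{active} and the picked vertex \emph{passive}.
\item Otherwise $w$ \emph{fails} and stays unmatched.
\end{itemize}
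This is the algorithm described above, since a neighbor of $w$ cannot fail while $w$ is free. Arrival times do not affect it, so we regard all vertices as present from the start.

\begin{definition}[Threshold]
The threshold of an active vertex is the rank of the vertex that it picks. The threshold of a vertex that fails is $1$, and that of a passive vertex is $0$.
\end{definition}

The next fact is immediate by induction over the deadlines.

\begin{fact}\label{fact:insert}
Let $Y$ be a set of vertices, and take thresholds in the run with $Y$ deleted. Consider the period before the first deadline in $Y$. The run with $Y$ present makes the same decisions until the first vertex $w$ that has a neighbor in $Y$ of rank below the threshold of $w$. If there is such a $w$, it picks its neighbor of smallest rank in $Y$.
\end{fact}

We need the following form of the alternating path property~\cite{HKTWZZ}. It is proved in Appendix~\ref{app:prelim}.

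\begin{lemma}[One Discrepancy]\label{lem:one}
Consider two runs with the same edges, deadlines and ranks. If their sets of free vertices differ in at most one vertex at some moment, then the same holds at every later moment.
\end{lemma}

\subsection{Randomized Dual Fitting}

Let $M$ be the output of \ranking, and fix a maximum matching $M^*$ independently of the ranks. As in~\cite{DJK}, the dual constraints need only hold in expectation. We need them only on $M^*$.

\begin{lemma}\label{lem:dual}
Suppose that random variables $\alpha_z\ge0$ satisfy $\sum_z\alpha_z\le|M|$, and that $\E[\alpha_u+\alpha_v]\ge F$ for all $(u,v)\in M^*$. Then $\E|M|\ge F|M^*|$.
\end{lemma}
\begin{proof}
Sum over the edges of $M^*$, which are disjoint.
\end{proof}

\section{Edges without a Costly Alternative: A Warm-up}\label{sec:warm}

\paragraph{Charging Functions.}
Let $k=0.4198$ and $\sigma=0.475$. For $y\in[0,1]$ define
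\[
p(y)=k+\sigma\min\{y,0.824\},\qquad
g(y)=\begin{cases}k+\sigma y,& y\le0.54,\\ 0.6225,& y>0.54,\end{cases}\qquad
h(y)=p(y)-g(y).
\]
The functions $p$ and $h$ are non-decreasing, and
\begin{equation}\label{eq:ranges}
k\le g\le0.6763,\qquad 0\le h\le0.1887,\qquad 1-p\ge0.1888.
\end{equation}
Put $G(y)=\int_0^y g$ and $H=\int_0^1h$. Then $G(0.54)=0.295947$, $G(1)=0.582297$ and $H=0.0676462$. For every $c\le0.6225$,
\begin{equation}\label{eq:min}
\int_0^1\min\{g(x),c\}\,dx=c-\frac{(c-k)_+^2}{2\sigma}.
\end{equation}

\paragraph{Dual Assignment.}
A vertex $z$ is \emph{open} at a given deadline if $z$ lies on an edge of $M^*$ and both endpoints of that edge have strictly later deadlines. This does not depend on the ranks. A vertex that is open at one deadline is open at all earlier ones.

All dual variables start at zero. Suppose that $w$ picks $z$. If $z$ is not open at that time, add $1$ to $\alpha_w$. If $z$ is open, do the following.
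\begin{itemize}
\item \emph{Gain Sharing:} Add $g(y_z)$ to $\alpha_z$, and add $1-p(y_z)$ to $\alpha_w$.
\item \emph{Compensation:} Add $h(y_z)$ to the variable of the first neighbor of $z$ that fails, if there is one.
\end{itemize}
All amounts are non-negative, and each edge of $M$ distributes at most $1$.

\paragraph{Randomized Dual Fitting Analysis.}
Fix $(u,v)\in M^*$, where $u$ has the earlier deadline, and write $x=y_u$ and $y=y_v$. The \emph{base run} is the run with $u$ and $v$ deleted, stopped at the deadline of $u$. The \emph{actual run} is the run on the whole graph. Let $N$ be the set of neighbors of $u$ that are free at the end of the base run.

Fix all ranks except $x$ and $y$. Let $\tau$ be the largest threshold of a neighbor of $u$ whose deadline occurs in the base run, or $0$ if there is none. Define $\gamma$ in the same way for $v$. We divide the square of pairs $(x,y)$ according to what the actual run does before the deadline of $u$:
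\begin{itemize}
\item in $\cU$, one of $u,v$ is picked, and the first to be picked is $u$;
\item in $\cV$, one of $u,v$ is picked, and the first to be picked is $v$;
\item in $\cZ$, neither is picked.
\end{itemize}

\begin{lemma}\label{lem:regions}
The three regions are determined by the thresholds of the base run. Moreover:
\begin{enumerate}
\item $\cZ=(\tau,1)\times(\gamma,1)$, and in $\cZ$ the free neighbors of $u$ at its deadline are $N\cup\{v\}$.
\item If $x>\tau$ and $y<\gamma$, then $(x,y)\in\cV$.
\item $\cU$ is closed under decreasing $x$, and $\cV$ is closed under decreasing $y$.
\item $\alpha_u=g(x)$ in $\cU$, and $\alpha_v=g(y)$ in $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything except the last item follows from Fact~\ref{fact:insert} with $Y=\{u,v\}$. The last item holds because $u$ and $v$ are open at every deadline before that of $u$.
\end{proof}

We first treat the case in which $u$ is never charged in $\cZ$.

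\begin{lemma}\label{lem:warm}
Suppose that $N$ is empty, or consists of one vertex that is not open at the deadline of $u$. Then $\E_{x,y}[\alpha_u+\alpha_v]>0.55$.
\end{lemma}
\begin{proof}
The vertex $v$ is not open at the deadline of $u$. Hence $\alpha_u=1$ throughout $\cZ$.

Let $\tilde g(s)=k+\sigma\min\{s,0.438\}$. We claim that $\int_0^s\tilde g\le G(s)$ for all $s$. This is clear for $s\le0.54$. On $[0.54,1]$ both sides are linear, and $\int_0^1\tilde g<0.58229<G(1)$.

By item 3 of Lemma~\ref{lem:regions}, it follows that $\iint_{\cU}g(x)\ge\iint_{\cU}\tilde g(x)$ and $\iint_{\cV}g(y)\ge\iint_{\cV}\tilde g(y)$. Since $\tilde g$ is non-decreasing and at most $1$,
\[
\E_{x,y}[\alpha_u+\alpha_v]\ge\E_{x,y}\bigl[\tilde g(\min\{x,y\})\bigr]=k+\frac{\sigma}{3}(1-0.562^3)>0.55002.\qedhere
\]
\end{proof}

\section{The Remaining Edges: Averaging over a Third Rank}\label{sec:general}

Suppose now that $N\neq\emptyset$, and let $z$ be its vertex of smallest rank. Let $b$ be the second smallest rank in $N$, with $b=1$ if $N=\{z\}$.

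\begin{lemma}[Uniform Window]\label{lem:window}
Condition on the identity of $z$ and on all ranks other than $y_u,y_v,y_z$. Then $N$, $b$ and all thresholds of the base run are determined, and $y_z$ is uniform on $(l,b)$ for some $0\le l<b$.
\end{lemma}
\begin{proof}
Consider the run with $u,v,z$ deleted, stopped at the deadline of $u$. Let $l$ be the largest threshold of a neighbor of $z$ in this run, or $0$ if there is none. Let $N'$ be the set of neighbors of $u$ that are free at its end.

The deadline of $z$ is after that of $u$. By Fact~\ref{fact:insert}, $z\in N$ if and only if $y_z>l$. In that case the base run makes the same decisions as the run without $z$, and $N=N'\cup\{z\}$. So $z$ is the vertex of smallest rank in $N$ exactly when $y_z$ is above $l$ and below all ranks in $N'$.
\end{proof}

We keep this conditioning for the rest of the section, and write $t=y_z$. The numbers $\tau,\gamma$ and the regions $\cU,\cV,\cZ$ do not depend on $t$. Two cases are not covered by Lemma~\ref{lem:warm}, and we define a number $R$ in each.
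\begin{itemize}
\item \emph{With backup:} $|N|\ge2$. Let $R=1-p(b)$.
\item \emph{Without backup:} $N=\{z\}$ and $z$ is open at the deadline of $u$. Let $R=\E_t[h(t)]$. Since $h$ is non-decreasing and $b=1$, we have $H\le R\le0.1887$.
\end{itemize}

\begin{lemma}\label{lem:point}
In both cases, $a(x,y):=\E_t[\alpha_u+\alpha_v]$ satisfies
\[
a(x,y)\ge\begin{cases}
g(x)&\text{in }\cU,\\
g(y)+\min\{g(x),R\}&\text{in }\cV,\\
1-\E_t[p(t)\mathbf 1(t<y)]&\text{in }\cZ.
\end{cases}
\]
\end{lemma}
\begin{proof}
The bound in $\cU$ is part of Lemma~\ref{lem:regions}. In $\cZ$, if $y<t$ then $u$ picks $v$ and receives $1$. Otherwise $u$ picks $z$ and receives at least $1-p(t)$.

Now let $(x,y)\in\cV$, so that $\alpha_v=g(y)$, and fix $t$. If $u$ is passive, then $\alpha_u=g(x)$. Suppose instead that $u$ is free at its deadline, so that its presence has affected no earlier decision. Let $w$ be the vertex that picks $v$. In the base run, $w$ picks one other vertex or fails. Just after the deadline of $w$, the free sets of the two runs therefore differ in at most one vertex besides $u$. By Lemma~\ref{lem:one}, this remains true up to the deadline of $u$.

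With a backup, one of the two vertices of smallest rank in $N$ is thus free in the actual run. So $u$ picks a vertex of rank at most $b$, and $\alpha_u\ge1-p(b)$. Hence $\alpha_u\ge\min\{g(x),R\}$ for every $t$.

Without a backup, we show that $\alpha_u\ge h(t)$ for every $t$. By~\eqref{eq:ranges} this holds if $u$ is matched, so suppose that $u$ fails. Then $z$ was picked before the deadline of $u$, and it was open at that time. It remains to show that $u$ is the first neighbor of $z$ to fail.

Suppose that another neighbor $u'$ of $z$ fails earlier. At the deadline of $u'$, the vertex $z$ is free in the base run but not in the actual run. So $z$ is the only discrepancy apart from $u$. In the base run, $u'$ is therefore free and has $z$ as its only free neighbor. It picks $z$, which contradicts $z\in N$.
\end{proof}

Fix $x>\tau$ with $g(x)\ge R$. By Lemmas~\ref{lem:regions} and~\ref{lem:point},
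\begin{equation}\label{eq:psi}
\int_0^1a(x,y)\,dy\ \ge\ \Psi:=G(\gamma)+\gamma R+1-\gamma-\frac1{b-l}\int_l^b\bigl(1-\max\{t,\gamma\}\bigr)p(t)\,dt.
\end{equation}
The next two lemmas are elementary inequalities about the charging functions. They are proved in Appendix~\ref{app:general}.

\begin{lemma}\label{lem:psi1}
If $R=1-p(b)$, then $\Psi\ge c_1:=0.57555$ for all $0\le l<b\le1$ and $\gamma\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:psi2}
If $b=1$ and $R=\frac1{1-l}\int_l^1h$, then $\Psi\ge c_2:=0.5768$ for all $l\in[0,1)$ and $\gamma\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemmas~\ref{lem:dual} and~\ref{lem:warm}, it suffices to show that $\iint a\ge0.55$ in the two cases above.

\medskip\noindent\emph{With backup.}
We claim that $\int_0^1a(x,y)\,dy\ge\min\{g(x),c_1\}$ for all $x$.

If $x<\tau$, every point $(x,y)$ lies in $\cU\cup\cV$. The claim then holds pointwise, because $g(y)+R\ge k+0.1888>c_1$. If $g(x)<R$, it again holds pointwise, because $a\ge1-p(b)=R$ in $\cZ$. For all other $x$ it follows from~\eqref{eq:psi} and Lemma~\ref{lem:psi1}. By~\eqref{eq:min},
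\[
\iint a\ \ge\ c_1-\frac{(c_1-k)^2}{2\sigma}>0.55001.
\]

\noindent\emph{Without backup.}
Here $H\le R<g(x)$ for all $x$. If $x>\tau$, then $\int_0^1a(x,y)\,dy\ge c_2$ by~\eqref{eq:psi} and Lemma~\ref{lem:psi2}. If $x<\tau$, then
\[
\int_0^1a(x,y)\,dy\ \ge\ \int_0^1\min\{g(x),g(y)+H\}\,dy=g(x)-\frac{(g(x)-k-H)_+^2}{2\sigma}=:f(x),
\]
where we used~\eqref{eq:min} with $c=g(x)-H<0.61$.

Let $x_1=H/\sigma+0.211$. The value $f(x)$ increases with $g(x)$, and $g(x)\ge g(x_1)$ for $x\ge x_1$. For these $x$ we get
\[
f(x)\ge k+H+\sigma(0.211-0.211^2/2)>0.577>c_2.
\]
For $x\le x_1$ we have $g(x)-f(x)=\frac\sigma2(x-H/\sigma)_+^2$. Therefore
\[
\iint a\ \ge\ \int_0^1\min\{f(x),c_2\}\,dx\ \ge\ c_2-\frac{(c_2-k)^2}{2\sigma}-\frac{\sigma\cdot0.211^3}{6}>0.5501.\qedhere
\]
\end{proof}

\appendix

\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
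Equal free sets stay equal. So suppose that the first run has exactly one additional free vertex $d$, and let the next deadline be that of $w$.

If $w=d$, the first run loses $d$ and at most one more vertex, and the second run is unchanged. If $w$ picks $d$ in the first run, that run loses $w$ and $d$, and the second run loses $w$ and at most one more vertex. In every other case, $w$ behaves in the same way in both runs. Each time, the new free sets differ in at most one vertex.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:general}}\label{app:general}

For $\gamma<l$ we have $\partial\Psi/\partial\gamma=g(\gamma)+R-1$. This is non-positive in both lemmas: in the first because $g(\gamma)\le p(b)$, and in the second by~\eqref{eq:ranges}. We may therefore assume that $\gamma\ge l$.

\subsection{The Case with a Backup}

\begin{proof}[Proof of Lemma~\ref{lem:psi1}]
Put $S=1-c_1+G(\gamma)-p(\gamma)$ and $\delta=\sigma-k=0.0552$. We begin with two bounds on $S$.

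For $\gamma\le0.54$ we have $S=0.00465-0.0552\gamma+0.2375\gamma^2$, and we claim that
\begin{equation}\label{eq:S}
S\ge\frac{3\delta^2}{16\sigma}+\frac{2\sigma\gamma^3}{9(1-\gamma)}.
\end{equation}
Indeed, $3\delta^2/(16\sigma)<0.001203$ and $2\sigma/9<0.1056$, while
\begin{align*}
(1-\gamma)(S-0.001203)-0.1056\gamma^3
&=0.003447-0.058647\gamma+0.2927\gamma^2-0.3431\gamma^3\\
&\ge(\gamma-0.13)^2(0.2034-0.3431\gamma)\ \ge\ 0.
\end{align*}
The first inequality here holds coefficient by coefficient.

For $\gamma\ge0.54$, the quantity $S$ is increasing in $\gamma$, so $S\ge0.044097$. In particular, $S>0$ for all $\gamma$.

If $\gamma\ge\min\{b,0.824\}$, then $p(t)\le p(\gamma)$ for all $t\le b$. Hence $\Psi\ge c_1+S$, and we are done. So assume that $l\le\gamma<\min\{b,0.824\}$, and put
\[
d=b-\gamma,\qquad X=\gamma\bigl(p(b)-p(\gamma)\bigr)-S\ \le\ \gamma\sigma d-S.
\]
Then
\[
I:=(b-l)(c_1-\Psi)=\int_l^b\Bigl[X+\bigl(1-\max\{t,\gamma\}\bigr)p(t)-(1-\gamma)p(\gamma)\Bigr]dt,
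\]
and we must show that $I\le0$. For $t\le\gamma$ the integrand equals $X-\sigma(1-\gamma)(\gamma-t)$. For $t=\gamma+s$ with $s\ge0$, we have $p(t)\le p(\gamma)+\sigma s$, so the integrand is at most $X+(\delta-2\sigma\gamma)s-\sigma s^2$. Integrating the two parts gives
\begin{equation}\label{eq:I}
I\le\frac{X_+^2}{2\sigma(1-\gamma)}-d\Bigl(S-\frac{\delta d}2+\frac{\sigma d^2}3\Bigr).
\end{equation}

Suppose that $\gamma\le0.54$. When $X>0$, apply the AM--GM inequality to $X/2$, $X/2$ and $S$, whose sum is at most $\gamma\sigma d$. This gives $X_+^2\le4(\gamma\sigma d)^3/(27S)$. Thus
\[
I\le-d\Bigl(S-\frac{\delta d}2+Cd^2\Bigr),\qquad\text{where}\quad C=\frac\sigma3-\frac{2\sigma^2\gamma^3}{27S(1-\gamma)}.
\]
Inequality~\eqref{eq:S} says exactly that $4SC\ge\delta^2/4$. So the quadratic in $d$ is non-negative, and $I\le0$.

Suppose that $\gamma>0.54$. Then $X\le\sigma\gamma(0.824-\gamma)-0.044$. This bound is less than $0.029$, and it is negative for $\gamma\ge0.7$. Since also $X_+\le\gamma\sigma d$, the first term of~\eqref{eq:I} is at most
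\[
\frac{\gamma X_+}{2(1-\gamma)}\,d\le\frac{0.7\cdot0.029}{0.6}\,d<0.034\,d.
\]
The bracket in~\eqref{eq:I} is at least $S-3\delta^2/(16\sigma)>0.042$. Again $I\le0$.
\end{proof}

\subsection{The Case without a Backup}

\begin{proof}[Proof of Lemma~\ref{lem:psi2}]
Let
\[
J=\int_0^1(1-t)p(t)\,dt=\frac k2+\frac\sigma6(1-0.176^3)=0.288635\ldots
\]
First take $l=0$, and write $\Phi(\gamma)$ for the value of $\Psi$. Then $\Phi(0)=1-J$ and $\Phi'(\gamma)=g(\gamma)+H-1+\int_0^\gamma p$. On $[0,0.54]$ this gives
\[
\Phi(\gamma)=1-J-0.5125538\,\gamma+0.4474\,\gamma^2+\frac\sigma6\gamma^3.
\]
Here $\Phi(0.5)>0.57683$, $|\Phi'(0.5)|<0.006$ and $\Phi''>0.89$. Hence $\Phi>0.57683-0.006^2/1.78>c_2$ on this interval. On $[0.54,1]$ we have $\Phi''=p>0.67$. Moreover $\Phi(0.54)>0.5775$, and the right derivative at $0.54$ exceeds $-0.014$. Hence $\Phi>0.5775-0.014^2/1.34>c_2$ there.

Now let $0<l\le\gamma$. If $\gamma\le0.05$, then $\Psi\ge0.95-J/0.95>c_2$. If $\gamma\ge0.86$, then
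\[
\Psi\ge G(\gamma)+\gamma H+0.1888(1-\gamma),
\]
which is increasing in $\gamma$ and exceeds $0.579$ at $\gamma=0.86$.

It remains to treat $\gamma\in[0.05,0.86]$. Define
\[
D(t)=G(\gamma)+1-\gamma-c_2+\gamma h(t)-\bigl(1-\max\{t,\gamma\}\bigr)p(t),
\]
so that $(1-l)(\Psi-c_2)=\int_l^1D$. We have already shown that $\int_0^1D\ge0$.

For $t\le\min\{\gamma,0.54\}$ we have $D(t)\le G(\gamma)+(1-\gamma)(1-k)-c_2$. The function $G(\gamma)+(1-\gamma)(1-k)$ is convex on $[0.05,0.54]$ and linear on $[0.54,0.86]$. Its values at $0.05$, $0.54$ and $0.86$ are below $0.5728$, $0.5629$ and $0.5764$. So $D(t)<0$ for these $t$. If $l\le0.54$, we conclude that $\int_l^1D\ge\int_0^1D\ge0$.

If $l>0.54$, then $\gamma>0.54$, and $D$ is non-decreasing on $(0.54,1]$. Indeed, its slope on $(0.54,\gamma)$ is $(2\gamma-1)p'(t)\ge0$, and on $[\gamma,1]$ both $h(t)$ and $-(1-t)p(t)$ are non-decreasing. Thus either $D\ge0$ on $[l,1]$, or $D\le0$ on $[0,l]$. In both cases $\int_l^1D\ge0$.
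\end{proof}

\section{Hardness Result}\label{app:hard}

In this section $n\to\infty$ with all other parameters fixed. Terms $o(1)$ and $o(n)$ are understood in probability.

A \emph{block} is a sequence of pairwise non-adjacent vertices with consecutive deadlines. A \emph{pool} for the block is a set of vertices with later deadlines, each adjacent to the whole block. The \emph{level} of the pool is the smallest rank of a free vertex in it.

For a block vertex $w$, let $\omega(w)=0$ if $w$ is passive. Otherwise let $\omega(w)$ be the smallest rank of a free neighbor outside the pool at the deadline of $w$, or $1$ if there is none. Then $w$ picks from the pool exactly when the level is below $\omega(w)$.

\begin{lemma}\label{lem:level}
Consider a block of $mn+o(n)$ vertices and a number $\theta_0\in[0,1)$. Let $\rho$ be a measurable function on $[\theta_0,1)$ that lies between two positive constants, and let $F$ be continuous and positive on $[\theta_0,1)$. Suppose the following.
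\begin{enumerate}
\item Initially, the pool has $o(n)$ free vertices of rank below $\theta_0$, and $n\int_I\rho+o(n)$ with rank in each fixed interval $I\subseteq[\theta_0,1)$.
\item For fixed $\theta\in[\theta_0,1)$ and $0\le\xi<\xi'\le m$, the number of vertices $w$ in positions $(\xi n,\xi'n]$ of the block with $\omega(w)>\theta$ is $(\xi'-\xi)F(\theta)n+o(n)$.
\end{enumerate}
Define $\theta(\xi)$ by $\int_{\theta_0}^{\theta(\xi)}\rho/F=\xi$, and suppose that $\theta(m)<1$. Then for each $\xi\in(0,m]$, the level after $\xi n+o(n)$ deadlines of the block is $\theta(\xi)+o(1)$.
\end{lemma}
\begin{proof}
By monotonicity of the counts, the estimate in item 2 is uniform in $\xi$ and $\xi'$. The free pool vertices below $\theta_0$ therefore disappear within $o(n)$ deadlines.

Fix $\theta_0\le\theta<\theta'<1$. The level needs $n\int_\theta^{\theta'}\rho+o(n)$ picks to cross $[\theta,\theta')$. During the crossing, $w$ picks from the pool if $\omega(w)>\theta'$, and does not if $\omega(w)\le\theta$. Unless the block ends first, the number of deadlines in the crossing thus lies between
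\[
\frac n{F(\theta)}\int_\theta^{\theta'}\rho-o(n)\qquad\text{and}\qquad\frac n{F(\theta')}\int_\theta^{\theta'}\rho+o(n).
\]
The upper bound holds for an unfinished crossing as well. Sum over a partition and let its mesh tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $q=0.55859$, $r=0.65$ and $\beta=0.1$. Put $t_2=1-r$ and $t_4=1-q$, and define $t_1$, $\mu$ and $t_3$ by
\[
\int_{t_1}^{t_2}\frac{d\theta}{(1-\theta)^3}=q\beta,\qquad
\mu=\frac1\beta\int_{t_1}^{t_2}\frac{\theta-\theta^2/2}{(1-\theta)^3}\,d\theta,\qquad
\int_{t_3}^{t_4}\frac{d\theta}{1-\theta+\mu}=r\beta.
\]
Explicitly,
\[
1-t_1=(r^{-2}-2q\beta)^{-1/2},\qquad
\mu=\frac q2-\frac1{2\beta}\ln\frac{1-t_1}{r},\qquad
1-t_3=(q+\mu)e^{r\beta}-\mu.
\]
This gives $t_1\approx0.334094$, $\mu\approx0.158417$ and $t_3\approx0.393257$, so $t_1<t_2<t_3<t_4$. Define $m_1,\dots,m_4$ by
\begin{align*}
qm_1&=-\ln(1-t_1)<0.406609,& qm_2&=q\beta=0.055859,\\
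qm_3&=\ln\frac{1-t_2}{1-t_3}<0.068868,& qm_4&=\beta(-\ln r-\mu)<0.027238.
\end{align*}
The right-hand sides add up to $0.558574<q$. Hence $m_1+m_2+m_3+m_4<1$.

\medskip\noindent\textbf{Hard Instance.}
Let $n=10K^2$ for an integer $K$. There are layers $0,\dots,L$, and all vertices arrive at the start. Every layer contains $n$ \emph{plain} edges $(a,a')$. Every layer $i\ge1$ also contains $\beta n=K^2$ \emph{special} edges $(u,v)$. All these edges are disjoint.

Let $A_i$ and $U_i$ be the sets of first endpoints $a$ and $u$ in layer $i$. Split $A_i$ into blocks $A_i^1,\dots,A_i^5$, where $|A_i^j|=\lfloor m_jn\rfloor$ for $j\le4$. In particular, $|A_i^2|=K^2$. To start the construction, let $U_0$ consist of $\lfloor(t_4-t_3)n\rfloor$ extra vertices. Let $W$ consist of $\lfloor t_4n\rfloor$ further extra vertices, each adjacent to all of $A_0$.

For each $i<L$, add the following edges.
\begin{itemize}
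\item Join every vertex of $A_i^1\cup A_i^2\cup A_i^3\cup U_i$ to all of $A_{i+1}$.
\item Join every vertex of $A_i^4$ to all of $U_{i+1}$.
\item Index both $A_i^2$ and the special edges of layer $i+1$ by $[K]^2$. Join the vertex with index $(j,j')$ to both endpoints of the special edge with index $(j',j)$. We call this vertex the \emph{apex} of that edge.
\end{itemize}
The deadlines of $W$ come first. The layers follow in increasing order, each in the order $A_i^1,A_i^2,A_i^3,U_i,A_i^4,A_i^5$. Sets indexed by $[K]^2$ are ordered lexicographically. The deadlines of all second endpoints $a'$ and $v$ come at the very end.

\medskip\noindent\textbf{Competitive Ratio of \ranking.}
For the $j$-th vertex $x$ of $A_i^2$, define $T_x\in[t_1,t_2]$ by
\[
\int_{t_1}^{T_x}\frac{d\theta}{q(1-\theta)^3}=\frac jn.
\]
The empirical distribution of the numbers $T_x$ converges to that of a variable $T$ with density $(1-\theta)^{-3}/(q\beta)$ on $[t_1,t_2]$. Because the indices are transposed, the same is true for the apexes of any $\Theta(n)$ consecutive special edges of a layer. Note that $\mu=q\,\E[T-T^2/2]$.

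We prove by induction that the following statements hold, with $o(n)$ exceptions, just before the first deadline of layer $i$.
\begin{enumerate}
\item[(a)] A vertex $a\in A_i$ is free if and only if $y_a>t_4$.
\item[(b)] For $i\ge1$, a vertex $u\in U_i$ is free if and only if $y_u>t_2$.
\item[(c)] For a special edge $(u,v)$ of layer $i$ with apex $x$, the vertex $v$ is matched if and only if $y_x>t_4$ and $y_v<\min\{y_u,y_{x'},T_x\}$.
\end{enumerate}
For $i=0$ only (a) is needed, and it is ensured by $W$. Assume the statements for some $i<L$. We apply Lemma~\ref{lem:level} to one block at a time. In each application, up to $o(n)$ exceptions, the events being counted depend on disjoint sets of ranks. The hypotheses of the lemma thus follow from the law of large numbers.

\smallskip
\emph{Block $A_i^1$.} The pool is $A_{i+1}$, with $\rho=1$. We have $\omega(a)>\theta$ when $y_a>t_4$ and $y_{a'}>\theta$, so $F(\theta)=q(1-\theta)$. By the choice of $m_1$, the level rises from $0$ to $t_1$.

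\smallskip
\emph{Block $A_i^2$.} A free apex $x$ has three free neighbors outside the pool, namely $x'$, $u$ and $v$. None of them has a neighbor with a deadline before that of $x$. So $F(\theta)=q(1-\theta)^3$, and the level rises to $t_2$. For all but $o(n)$ apexes $x$, the level at the deadline of $x$ is $T_x+o(1)$. This proves (c) for layer $i+1$, since the only neighbors of $v$ are $x$ and $u$. The same rule, with $u$ and $v$ exchanged, describes when $x$ picks $u$.

\smallskip
\emph{Block $A_i^3$.} Again $F(\theta)=q(1-\theta)$, and the level rises to $t_3$.

\smallskip
\emph{Block $U_i$.} For $i=0$, every vertex picks from the pool, and the level rises to $t_4$. Let $i\ge1$ and $\theta\ge t_3$. By (b) and (c), we have $\omega(u)>\theta$ when $y_u>t_2$ and one of the following two disjoint events occurs:
\[
y_v>\theta,\qquad\text{or}\qquad y_x>t_4\ \text{ and }\ y_v<\min\{y_{x'},T_x\}.
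\]
Here the condition $y_v<y_u$ of (c) is automatic, because $T_x\le t_2$. The second event has probability $q(T_x-T_x^2/2)$, which averages to $\mu+o(1)$ over any $\Theta(n)$ consecutive vertices of the block. Hence $F(\theta)=r(1-\theta+\mu)$. By the choice of $t_3$, the level rises to $t_4$. This proves (a) for layer $i+1$.

\smallskip
\emph{Block $A_i^4$.} The pool is $U_{i+1}$. After the picks of the apexes, the ranks of its free vertices have density
\[
\rho(\theta)=\beta\bigl(1-q(1-\theta)^2\Pr[T>\theta]\bigr).
\]
We have $F(\theta)=q(1-\theta)$, and
\[
\int_0^{t_2}\frac{\rho}{F}=\frac\beta q\Bigl(-\ln r-q\,\E[T-T^2/2]\Bigr)=m_4.
\]
So the level rises from $0$ to $t_2$, which proves (b) for layer $i+1$. The block $A_i^5$ has no neighbors in layer $i+1$, and the induction is complete.

\smallskip
A second endpoint is never active, because all of its neighbors have earlier deadlines. By (a) and (b), each layer $i\ge1$ has at most $(q+\beta r)n+o(n)$ active vertices. The sets $W$, $A_0$ and $U_0$ contain at most $2n$ vertices in total. Since $|M|/n$ is bounded, these estimates also hold in expectation. The plain and special edges form a matching of size at least $(1+\beta)Ln$. The ratio of \ranking on this instance is therefore at most
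\[
\frac{(q+\beta r)L+2}{(1+\beta)L}+o(1).
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $(0.55859+0.065)/1.1=0.5669$. This is less than $\Omega$, the competitive ratio of \ranking on bipartite graphs~\cite{HPTTWZ}.
\end{proof}

\end{document}
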